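# A Carathéodory theorem for moment polytopes and its application to border rank

Claude

*Autonomous unpublished manuscript*

## Introduction

In [BI11], P. Bürgisser and C. Ikenmeyer proposed to bound the border rank of a tensor $w$ from below by means of its moment polytope $\Delta(w)$. If $w$ has border rank at most $s$, then $\Delta(w)$ is contained in the polytope of the unit tensor $\langle s\rangle$. Thus a point of $\Delta(w)\setminus\Delta(\langle s\rangle)$ certifies that the border rank exceeds $s$. The main target is matrix multiplication; see [BC25] for recent work on its polytope.

How much can such certificates prove? The question makes sense for any representation $V$ of a connected reductive group $G$: *how complicated must a vector be in order that its moment polytope contain a prescribed point of the moment polytope of $V$?* If $G$ is a torus, the answer is Carathéodory's theorem. A sum of weight vectors with affinely independent weights always suffices. The purpose of this paper is to prove that the same answer holds for every $G$. In particular, $\operatorname{rk}G+1$ vectors from any fixed weight basis are enough, however large $\dim V$ may be.

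Sums of weight vectors have long been used to produce closed orbits and points of moment polytopes; see [DK85], [Wi92], [Sj98], [Fr02]. There one assumes that no two of the weights differ by a root, so that the moment map can be computed as for a torus. Such sums do not always yield the whole polytope (2.5). For quivers, sums of weight vectors with independent weights are the representations whose coefficient quiver is a forest. Existence theorems for indecomposable ones are due to Ringel [Ri98] and Weist [We12].

In section 1, we consider a solvable group and normalize the coordinates of a vector one at a time. This kind of elimination is well known. It underlies Belitskii's algorithm [Se00] and Goodwin's description of unipotent conjugacy classes [Go06]; see also Lapid's criterion for open orbits [La26]. In general the procedure leaves continuous parameters. Our observation is that, inside an open set with a weak completeness property, no parameter appears if each coordinate is made zero whenever this is possible (1.3).

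In section 2, we show that the open sets defined by highest weight vectors have this property. This gives the main theorem (2.2) and its version for moment polytopes (2.3).

Section 3 is devoted to tensors. We prove that the whole moment polytope of $\Bbbk^{n_1}\otimes\dots\otimes\Bbbk^{n_t}$ lies in that of the unit tensor of size $1+\sum(n_i-1)$ (3.1). The obvious bound is the generic border rank, which is quadratic in $n$ for $n\times n\times n$ tensors and grows exponentially with the order $t$. Hence moment polytopes certify no superlinear lower bound, in any order. For multiplication of $q\times q$ matrices they cannot go beyond $3q^2-2$ (3.2). We also obtain short superpositions with prescribed marginal spectra, including the fermionic case (3.3).

Our results concern a highest weight *up to a multiple*. I have not obtained the analogous linear bound for an individual highest weight; see (3.4).

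We work over an algebraically closed field $\Bbbk$ of characteristic zero. All representations $V$ are rational and finite-dimensional. Characters are written additively. We fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. The simple $G$-module with highest weight $\lambda$ is $V_\lambda$, and $\lambda^*$ is the highest weight of its dual. A *highest vector of weight* $\chi$ is an element $f$ with $b{\cdot}f=\chi(b)f$ for all $b\in B$. A *cone* is a subset stable under multiplication by $\Bbbk^*$. For semistable points and quotients we refer to [MFK].

## 1. Elimination for solvable groups

In this section, $H=T\ltimes N$ is a connected solvable group with maximal torus $T$ and unipotent radical $N$. Let $V$ be an $H$-module with a basis $e_1,\dots,e_n$ of $T$-weight vectors. The weight of $e_j$ is denoted by $\varepsilon_j$; repetitions are allowed.

**1.1 Definition.** A subset $S\subset\{1,\dots,n\}$ is *independent* if the family $(\varepsilon_j)_{j\in S}$ is linearly independent over $\mathbb Q$. It is *affinely independent* if the family $(\varepsilon_j,1)_{j\in S}$ is. We put
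$$v_S=\sum_{j\in S}e_j .$$

If $S$ is independent, then the homomorphism $(\varepsilon_j)_{j\in S}:T\to(\Bbbk^*)^S$ is onto.

**1.2 Definition.** A non-empty open $H$-stable cone $\Omega\subset V$ is *quasi-complete* if the following holds. Whenever $Y$ is an irreducible $H$-stable cone, closed in $\Omega$, every $H$-invariant nowhere vanishing regular function on $Y$ is constant.

**1.3 Theorem.** *Suppose that all the subspaces $W_i=\langle e_{i+1},\dots,e_n\rangle$ are $H$-stable, and let $\Omega\subset V$ be quasi-complete. Then there is an independent set $S$ such that $v_S\in\Omega$ and the orbit $H{\cdot}v_S$ is closed in $\Omega$.*

*Proof.* Let $p_i:V\to V/W_i$ be the projection. We shall construct sets $S_i\subset\{1,\dots,i\}$ for $i=0,\dots,n$. Given $S_i$, put
$$a_i=p_i(v_{S_i}),\qquad O_i=H{\cdot}a_i,\qquad Y_i=\Omega\cap p_i^{-1}(O_i),\qquad T_i=\bigcap_{j\in S_i}\operatorname{Ker}\varepsilon_j .$$
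Let $H_i$ be the stabilizer of $a_i$, and let $N_i=N\cap H_i$. We require that

(a) $S_i$ is independent;

(b) $H_i=T_i\ltimes N_i$;

(c) $Y_i$ is non-empty and closed in $\Omega$.

These conditions hold for $S_0=\varnothing$. For $i=n$ they give the theorem, because $Y_n$ is then the orbit of $v_{S_n}$.

Assume that $S_i$ has been found, with $i<n$. Let $q:V/W_{i+1}\to V/W_i$ be the projection. The fibre $\ell=q^{-1}(a_i)$ is the line consisting of the points
$$a(x)=p_{i+1}(v_{S_i}+xe_{i+1}),\qquad x\in\Bbbk .$$
Since $O_i\simeq H/H_i$, we have $q^{-1}(O_i)\simeq H\times_{H_i}\ell$. Therefore closed $H_i$-stable subsets of $\ell$ correspond to closed $H$-stable subsets of $q^{-1}(O_i)$. Likewise, $H_i$-invariant regular functions on $\ell$ extend to $H$-invariant regular functions on $q^{-1}(O_i)$.

An element $s\in T_i$ acts on $\ell$ by $x\mapsto\varepsilon_{i+1}(s)x$. The group $N$ acts trivially on $W_i/W_{i+1}$, so $N_i$ acts on $\ell$ by translations. In characteristic zero, this action is either transitive or trivial. There are three cases.

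1. *$N_i$ is transitive on $\ell$.* Take $S_{i+1}=S_i$, so that $a_{i+1}=a(0)$. Then $O_{i+1}=q^{-1}(O_i)$ and $Y_{i+1}=Y_i$. Since $T_i\subset H_{i+1}\subset T_i\ltimes N_i$, condition (b) persists.

2. *$N_i$ acts trivially on $\ell$, and $\Omega$ meets $p_{i+1}^{-1}(H{\cdot}a(0))$.* Again take $S_{i+1}=S_i$. The point $a(0)$ is fixed by $H_i$. Hence $H_{i+1}=H_i$, and $O_{i+1}$ is closed in $q^{-1}(O_i)$. Thus $Y_{i+1}$ is non-empty and closed in $Y_i$, hence closed in $\Omega$.

3. *$N_i$ acts trivially on $\ell$, and $\Omega$ does not meet $p_{i+1}^{-1}(H{\cdot}a(0))$.* We claim that $S_i\cup\{i+1\}$ is independent.

   If not, then $r\varepsilon_{i+1}$ is an integral combination of the $\varepsilon_j$, $j\in S_i$, for some $r\ge1$. The function $x^r$ on $\ell$ is then $H_i$-invariant. Extending it to $q^{-1}(O_i)$ and composing with $p_{i+1}$, we obtain a non-constant $H$-invariant regular function $\varphi$ on $p_i^{-1}(O_i)$. Its zero set is $p_{i+1}^{-1}(H{\cdot}a(0))$, so $\varphi$ has no zeros on $Y_i$.

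   The variety $p_i^{-1}(O_i)\simeq O_i\times W_i$ is irreducible, and $Y_i$ is a non-empty open subset of it. Consequently, $Y_i$ is irreducible and $\varphi$ is non-constant on $Y_i$. By (a), we have $\Bbbk^*a_i\subset T{\cdot}a_i$, so $Y_i$ is a cone. By (c), it is closed in $\Omega$. This contradicts quasi-completeness and proves the claim.

   Now take $S_{i+1}=S_i\cup\{i+1\}$, so that $a_{i+1}=a(1)$. By the claim, $\varepsilon_{i+1}:T_i\to\Bbbk^*$ is onto. Hence $O_{i+1}=q^{-1}(O_i)\setminus H{\cdot}a(0)$ and $Y_{i+1}=Y_i$. The stabilizer of $a(1)$ is $T_{i+1}\ltimes N_i$.

In each case (a)–(c) hold for $i+1$. $\square$

## 2. Highest weights and moment polytopes

From now on, $V$ is a module over the connected reductive group $G$, and $e_1,\dots,e_n$ is an arbitrary basis of $T$-weight vectors. For a dominant weight $\chi$ and $m\geq0$, let $R_m$ be the space of highest vectors of weight $m\chi$ in $\Bbbk[V]$. In particular, $R_0=\Bbbk[V]^G$. Set
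$$\Omega_\chi=\{v\in V\mid f(v)\ne0\ \text{ for some } f\in R_m,\ m\ge1\}.$$
This set is open and $B$-stable. It is a cone, since each $R_m$ is spanned by homogeneous polynomials.

We recall its description in terms of semistability, which goes back to Mumford [Ne84, Appendix] and Brion [Br87]. Let $\eta\in V_\chi$ be a non-zero highest vector, and put
$$\mathcal F=G{\cdot}[\eta]\subset\mathbb P(V_\chi),\qquad X=\mathcal F\times V .$$
Let $L$ be the pull-back of $\mathcal O(1)$ to $X$. By the Borel–Weil theorem, $H^0(\mathcal F,\mathcal O(m))=V_{m\chi}^*$. Hence
$$H^0(X,L^m)^G=\operatorname{Hom}_G(V_{m\chi},\Bbbk[V])\simeq R_m ,$$
the last map being evaluation at $\eta^m$. Thus $([\eta],v)$ belongs to the semistable locus $X^{ss}$ if and only if $v\in\Omega_\chi$. There is a good quotient
$$\pi:X^{ss}\to M=\operatorname{Proj}\bigoplus_{m\ge0}R_m ,$$
and $M$ is projective over $\operatorname{Spec}\Bbbk[V]^G$.

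**2.1 Proposition.** *If $\Omega_\chi$ is non-empty, then it is quasi-complete with respect to $B$.*

*Proof.* Let $Y\subset\Omega_\chi$ be a closed irreducible $B$-stable cone. Let $A$ be the algebra of $B$-invariant regular functions on $Y$.

1. We first show that $A$ is a finitely generated $\Bbbk[V]^G$-module. Identify $G\times_BV$ with $G/B\times V$ by $[g,v]\mapsto(gB,g{\cdot}v)$. The natural morphism $G/B\times V\to X$ is proper, and the inverse image of $X^{ss}$ is $G\times_B\Omega_\chi$. The variety $\tilde Y=G\times_BY$ is closed in this inverse image. We therefore obtain a proper $G$-equivariant morphism $\rho:\tilde Y\to X^{ss}$.

   The sheaf $\rho_*\mathcal O_{\tilde Y}$ is coherent and $G$-equivariant. By Hilbert's finiteness theorem for modules, $(\pi_*\rho_*\mathcal O_{\tilde Y})^G$ is a coherent sheaf on $M$. Its space of global sections is $H^0(\tilde Y,\mathcal O_{\tilde Y})^G=A$. As $M$ is projective over $\operatorname{Spec}\Bbbk[V]^G$, the assertion follows.

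2. The action of $\Bbbk^*$ on $Y$ makes $A$ a $\mathbb Z$-graded domain. The algebra $\Bbbk[V]^G$ is non-negatively graded, with finite-dimensional components. By part 1, the degrees occurring in $A$ are bounded below and $\dim A_0<\infty$. Being a finite-dimensional domain, $A_0$ equals $\Bbbk$.

   A nowhere vanishing function $\varphi\in A$ is a unit of $A$. Units of a graded domain are homogeneous. Since all integral powers of $\varphi$ lie in $A$, its degree is zero. Hence $\varphi$ is constant. $\square$

The following is our main result.

**2.2 Theorem.** *Suppose that $V_\chi$ occurs in $\Bbbk[V]$. Then there exist an independent set $S$, an integer $m\ge1$, and a highest vector $f\in\Bbbk[V]$ of weight $m\chi$ such that $f(v_S)\ne0$. In particular, $|S|\le\operatorname{rk}G$. Moreover, $S$ can be chosen so that the orbit $G{\cdot}([\eta],v_S)$ is closed in $X^{ss}$.*

*Proof.* Choose a one-parameter subgroup $\gamma$ of $T$ that is positive on all positive roots. Renumber the basis so that $\langle\varepsilon_1,\gamma\rangle\le\dots\le\langle\varepsilon_n,\gamma\rangle$. Then the subspaces $\langle e_{i+1},\dots,e_n\rangle$ are $B$-stable.

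By hypothesis, $\Omega_\chi\ne\varnothing$. By (2.1) and (1.3), there is an independent set $S$ such that $B{\cdot}v_S$ is a closed orbit in $\Omega_\chi$. This gives $m$ and $f$. Finally, $G{\cdot}([\eta],v_S)$ is the image of the closed set $G\times_B(B{\cdot}v_S)$ under the proper morphism $G\times_B\Omega_\chi\to X^{ss}$. $\square$

If $\chi$ is a character of $G$, then $\mathcal F$ is a point and $\Omega_\chi$ is the usual semistable locus attached to $\chi$. Thus every non-empty semistable locus in $V$ contains a sum of basis vectors with linearly independent weights.

Let us now take the degree into account. For a closed irreducible $G$-stable cone $Z\subset V$, the *moment polytope* $\Delta(Z)$ is the closure of the set
$$\{\lambda/d\mid d\ge1,\ V_\lambda^*\ \text{occurs in}\ \Bbbk[Z]_d\}.$$
It is a rational convex polytope, and the displayed set is precisely the set of its rational points [Ne84], [Br87]. We write $\Delta(v)$ for the moment polytope of the closure of $\Bbbk^*G{\cdot}v$.

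If $\Bbbk=\mathbb C$, fix a compact form $K$ of $G$ compatible with $T$ and a $K$-invariant Hermitian product on $V$. Let $\mu$ be the moment map of $\mathbb P(V)$, normalized so that the line spanned by a weight vector goes to its weight.

**2.3 Theorem.**

(i) *$\Delta(V)=\bigcup_S\Delta(v_S)$, where $S$ ranges over the non-empty affinely independent sets.*

(ii) *If $\Bbbk=\mathbb C$ and $p\in\Delta(V)$ is rational, then $p=\mu([g{\cdot}v_S])$ for some $g\in G$ and some affinely independent $S$.*

*Proof.* Let $p=\lambda/d$, where $V_\lambda^*$ occurs in $\Bbbk[V]_d$. Apply (2.2) to the group $G\times\Bbbk^*$, with the second factor acting by scalars, and to the weight $(\lambda^*,-d)$. Independent sets for this group are exactly the affinely independent sets for $G$. We obtain such a set $S$ and a highest vector of weight $m\lambda^*$ and degree $md$ that does not vanish at $v_S$. Hence $S\neq\varnothing$ and $p\in\Delta(v_S)$. There are only finitely many sets $S$, so (i) follows on taking closures.

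For (ii), the last assertion of (2.2) says that the $G$-orbit of $([\eta],[v_S])$ is closed in the semistable locus of $\mathcal F\times\mathbb P(V)$. Here $\mathcal F\subset\mathbb P(V_{\lambda^*})$ and the line bundle is $\mathcal O(1)\boxtimes\mathcal O(d)$. By the Kempf–Ness theorem [KN79], [Ne84], an orbit that is closed in the semistable locus meets the zero fibre of the moment map. In our case the moment map is $\mu_{\mathcal F}+d\mu$, and $\mu_{\mathcal F}(\mathcal F)=K{\cdot}\lambda^*$. Therefore, for some $g\in G$,
$$d\,\mu([g{\cdot}v_S])\in-K{\cdot}\lambda^*=K{\cdot}\lambda .$$
It remains to multiply $g$ by a suitable element of $K$. $\square$

**2.4 Corollary.** *If $\Bbbk[V]^G\ne\Bbbk$, then some non-zero closed $G$-orbit in $V$ contains a sum of at most $\operatorname{rk}G+1$ basis vectors.*

*Proof.* Apply (2.2) to $G\times\Bbbk^*$ as above, with $\lambda=0$ and $d$ the degree of a non-constant homogeneous invariant. Then $G{\cdot}[v_S]$ is closed in $\mathbb P(V)^{ss}$. This is equivalent to $G{\cdot}v_S$ being closed in $V$. $\square$

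**2.5 Examples.**

1. Let $G=SL_2\times(\Bbbk^*)^3$ act on triples of vectors $u_j=(x_j,y_j)\in\Bbbk^2$, the $j$-th factor $\Bbbk^*$ scaling $u_j$. Let $\chi$ be the weight of
$$f=\det(u_1,u_2)\det(u_1,u_3)\det(u_2,u_3).$$
The $SL_2$-invariants are freely generated by the three determinants, so $R_m=\Bbbk f^m$. Thus $\Omega_\chi$ consists of the pairwise independent triples. Treating the coordinates in the order $y_1,y_2,y_3,x_1,x_2,x_3$, the proof of (1.3) passes through cases 2, 3, 3, 3, 1, 3 and produces
$$v_S=\bigl((1,0),\,(0,1),\,(1,1)\bigr).$$
Here $|S|=4=\operatorname{rk}G$. Every point of $\Omega_\chi$ has at least four non-zero coordinates, so the bound in (2.2) is sharp. Furthermore, one of its three vectors has two non-zero coordinates. Hence one cannot require in (2.2) or (2.3) that no two weights of $S$ differ by a root.

2. The multiple $m$ cannot be omitted from (2.2), even for a torus. Let $\Bbbk^*$ act on $\Bbbk^2$ with weights $2$ and $3$. Up to a scalar, the only polynomial of weight $-5$ is $x_1x_2$, and it vanishes on both axes.

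## 3. Tensors

Let $V=A_1\otimes\dots\otimes A_t$ and $G=GL(A_1)\times\dots\times GL(A_t)$, where $A_i=\Bbbk^{n_i}$. By Schur–Weyl duality,
$$\Bbbk[V]_d=\bigoplus_{\boldsymbol\lambda}M_{\boldsymbol\lambda},\qquad M_{\boldsymbol\lambda}\simeq\bigl(\mathbb S_{\lambda^1}A_1^*\otimes\dots\otimes\mathbb S_{\lambda^t}A_t^*\bigr)^{\oplus g(\boldsymbol\lambda)} .$$
Here $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^t)$ is a tuple of partitions of $d$, and $g(\boldsymbol\lambda)$ is the Kronecker coefficient. The polytope $\Delta(V)$ is the *Kronecker polytope* $\operatorname{Kron}(n_1,\dots,n_t)$.

The type $\boldsymbol\lambda$ occurs in the coordinate ring of $\overline{G{\cdot}w}$ if and only if some element of $M_{\boldsymbol\lambda}$ does not vanish at $w$. We then say that $\boldsymbol\lambda$ *occurs for* $w$. The decomposition above is functorial in the spaces $A_i$, which has two consequences. First, this condition is unchanged if the $A_i$ are enlarged, so polytopes of tensors of different formats can be compared after padding partitions with zeros. Second, if $w$ is the image of $w'$ under a tensor product of linear maps, then every type occurring for $w$ occurs for $w'$.

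The *unit tensor* of order $t$ and size $s$ is
$$\langle s\rangle=\sum_{j=1}^s u_j\otimes\dots\otimes u_j ,$$
where $u_1,\dots,u_s$ is a basis of $\Bbbk^s$. Its images under tensor products of linear maps are the tensors of rank at most $s$. Put
$$r=1+\sum_{i=1}^t(n_i-1).$$

**3.1 Theorem.** *Suppose that $g(\boldsymbol\lambda)>0$ and that $\lambda^i$ has at most $n_i$ parts for every $i$. Then, for some $m\ge1$, the type $m\boldsymbol\lambda$ occurs for a tensor in $V$ having at most $r$ non-zero entries, all equal to $1$. Consequently,*
$$\operatorname{Kron}(n_1,\dots,n_t)\subset\Delta(\langle r\rangle).$$

*Proof.* The standard basis of $V$ consists of weight vectors of rank one. Their weights span an affine space of dimension $r-1$, so an affinely independent set has at most $r$ elements. The first assertion now follows from the proof of (2.3)(i). The resulting tensor $v_S$ has rank at most $r$, and hence $m\boldsymbol\lambda$ occurs for $\langle r\rangle$. $\square$

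**3.2 Corollary.** *For every $w\in V$ and every $s\ge r$, we have $\Delta(w)\subset\Delta(\langle s\rangle)$. Thus comparison of moment polytopes cannot certify a border rank lower bound larger than $r$. In particular, it cannot certify a bound larger than $3n-2$ for an $n\times n\times n$ tensor, or larger than $3q^2-2$ for the multiplication of $q\times q$ matrices.*

*Proof.* We have $\Delta(w)\subset\operatorname{Kron}(n_1,\dots,n_t)\subset\Delta(\langle r\rangle)\subset\Delta(\langle s\rangle)$. Matrix multiplication has format $q^2\times q^2\times q^2$. $\square$

It follows that such certificates cannot show that the exponent of matrix multiplication exceeds $2$.

**Remark.** The number $3n-2$ also appears in [BI13], as the limit of one particular test for the vanishing of highest vectors, based on a chromatic number. Corollary 3.2 does not depend on how vanishing is proved. A linear barrier is also known for rank methods applied to tensors of order three [EG18]. It concerns a different class of certificates.

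Finally, let $\Bbbk=\mathbb C$. The moment map sends a unit vector of $V$ to the tuple of its reduced density matrices. For $\bigwedge^N\mathbb C^n$, it gives the one-particle density matrix. In both cases $\Delta(V)$ is the set of possible ordered spectra of these matrices [Ne84]; see [AK08] for the fermionic case.

**3.3 Theorem.**

(i) *Any rational spectra of the reduced density matrices of a pure state in $\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_t}$ are attained by a superposition of at most $r$ product states.*

(ii) *Any rational spectrum of the one-particle density matrix of a pure state in $\bigwedge^N\mathbb C^n$ is attained by a superposition of at most $n$ Slater determinants.*

*The summands need not be orthogonal. Arbitrary spectra of pure states are attained by limits of such superpositions.*

*Proof.* Apply (2.3)(ii) to the standard basis. In the second case $G=GL_n$, and the weights lie in an affine space of dimension $n-1$, so $|S|\le n$. In both cases the group takes basis vectors to decomposable vectors. Hence $g{\cdot}v_S$ has the required form. The last assertion follows from the density of rational points in $\Delta(V)$ and the compactness of $\mathbb P(V)$. $\square$

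**(3.4) Further problems.** The argument leaves two questions unanswered.

- What is the least $s$ with $\operatorname{Kron}(n,n,n)\subset\Delta(\langle s\rangle)$? We estimated the rank of $v_S$ by the number of its entries, and there is no reason for this to be optimal.
- Does every triple $\boldsymbol\lambda$ with $g(\boldsymbol\lambda)>0$ and at most $n$ parts in each partition itself occur for $\langle Cn\rangle$, with an absolute constant $C$? Passing to multiples is essential in (2.1), so the present method does not decide this.
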